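\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}_{\rm WP}^g}
\newcommand{\Prob}{\mathop{\rm Prob}\nolimits_{\rm WP}^g}
\newcommand{\lss}{\ell_{\rm sys}^{\rm sep}}
\newcommand{\bx}{\boldsymbol{x}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[The separating systole of random surfaces]{A short proof of the large genus asymptotics for the separating systole of random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

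\begin{abstract}
Nie, Wu and Xue proved that on a Weil-Petersson random hyperbolic surface of large genus $g$, the shortest separating simple closed geodesic bounds a one-holed torus and has length $2\log g-4\log\log g$, up to any error that tends to infinity. We give a short proof of this theorem. The second moment method is applied to a family of one-holed tori that are disjoint by construction, so intersecting pairs never have to be counted.
\end{abstract}

\maketitle

\section{Introduction}

The Weil-Petersson volume defines a probability measure $\Prob$ on the moduli space $\M_g$ of closed hyperbolic surfaces of genus $g$, and Mirzakhani's integration formula \cite{Mirz07} makes it possible to compute with this measure. One of her findings in \cite{Mirz13} was that short closed geodesics persist on a random surface as $g\to\infty$, while short separating ones disappear. This note is about the length at which separating geodesics first occur.

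\subsection{Separating systole}
The \emph{separating systole} $\lss(X)$ of $X\in\M_g$ is the least length of a separating simple closed geodesic on $X$. Mirzakhani \cite[Theorem 4.4]{Mirz13} showed that for each $a<2$, the probability that $\lss(X)<a\log g$ tends to $0$. Nie, Wu and Xue found the precise threshold, which is
\[
L_g:=2\log g-4\log\log g.
\]
Our purpose is to give a new proof of their result.

\begin{theorem}[{Nie-Wu-Xue \cite[Theorem 1]{NWX23}}]\label{main}
Let $\omega(g)\to\infty$. With $\Prob$-probability tending to $1$ as $g\to\infty$, a surface $X\in\M_g$ has both of the following properties:
\begin{itemize}
\item[(a)] $|\lss(X)-L_g|\leq\omega(g)$;
\item[(b)] every separating simple closed geodesic of length $\lss(X)$ cuts $X$ into a one-holed torus and a one-holed surface of genus $g-1$.
\end{itemize}
\end{theorem}

\begin{rem*}
In \cite{NWX23} it is also assumed that $\omega(g)=o(\log\log g)$. This makes no difference, since (a) is stronger for smaller $\omega$.
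\end{rem*}

\subsection{Earlier work}
The hard part of Theorem \ref{main} is the existence of a one-holed torus with boundary length at most $L_g+\omega(g)$. The only earlier proof we know is the original one, which uses the second moment method. Its difficulty lies in pairs of tori that intersect, to which the integration formula does not apply. Following ideas of Mirzakhani-Petri \cite{MP19}, Nie, Wu and Xue pass to the subsurfaces filled by two or three tori and sum over all their topological types. This requires volume estimates for unboundedly many pieces and boundary components. Pairs that fill a two-holed torus need a further analysis, based on Mirzakhani's generalized McShane identity.

He-Shen-Wu-Xue \cite{HSWX} adapted this scheme to pairs of pants in order to locate the non-simple systole, and Huang \cite{Huang26} recently obtained a Poisson limit for that problem. Both papers discard pants with a short cuff, and Huang also discards pants that meet other pants. Both still estimate the number of intersecting pairs.

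\medskip
\noindent\textbf{Strategy of the proof of Theorem \ref{main}.}
The lower bound is Mirzakhani's first moment argument, as in \cite{NWX23}. For the upper bound we keep the second moment method, and remove the intersecting pairs by two observations.
\begin{enumerate}
\item Among the one-holed tori with boundary length close to $L_g$, a definite proportion contain two simple closed geodesics of length at most $0.9\log g$ that cross once. If such a torus meets another torus, then one of these two geodesics crosses the boundary of the other torus.
\item A geodesic of length at most $0.9\log g$ that crosses the boundary of one of our tori enlarges it to a two-holed torus with total boundary length at most $3.8\log g$. The expected number of these configurations is at most $g^{3.8/2}\cdot g^{-2}$, up to logarithms.
\end{enumerate}
We therefore count only the tori in (1) whose boundary is crossed by no such geodesic. They are pairwise disjoint by (1), and by (2) this last restriction changes the first moment by $o(1)$.

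The passage from a short arc to a pair of pants in (2) is standard. Monk-Thomas \cite{MT22} use it to obtain wide collars, and hence disjointness of short geodesics, on tangle-free surfaces. Nie, Wu and Xue use it to deduce from Theorem \ref{main} that a separating systolic curve has a wide half-collar \cite[Theorem 2]{NWX23}. Here a weak form of the half-collar property is proved first, and (1) turns it into Theorem \ref{main}. Restricting the count to a subfamily is an idea already present in \cite{NWX23,HSWX,Huang26}. No result of these three papers is used below.

\subsection*{Plan of the paper}
Sections \ref{sec:prelim} and \ref{sec:volumes} state the known results that we need, and Section \ref{sec:tori} contains three elementary lemmas on one-holed tori. The lower bound is proved in Section \ref{sec:lower}, and the upper bound and Theorem \ref{main} in Section \ref{sec:upper}. Section \ref{sec:question} poses a question.

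\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We always assume $g\geq3$. We write $S_{h,n}$ for a compact surface of genus $h$ with $n$ boundary circles, and $\ell(\gamma)$ for the length of a geodesic $\gamma$. A \emph{handle} of $X\in\M_g$ is a compact subsurface of type $S_{1,1}$ with geodesic boundary. Since $g\geq3$, a handle is determined by its boundary. For basic facts about curves and their geodesic representatives we refer to \cite[Chapter 1]{Buser10} and \cite[Chapter 1]{FM12}.

Let $V_{h,n}(\bx)$ be the Weil-Petersson volume of the moduli space of hyperbolic structures on $S_{h,n}$ with geodesic boundary of lengths $\bx=(x_1,\dots,x_n)$. Put $|\bx|=x_1+\dots+x_n$, $V_{h,n}=V_{h,n}(0,\dots,0)$ and $V_g=V_{g,0}$. Volumes are taken in the orbifold sense, so that
\[
V_{0,3}(x,y,z)=1,\qquad V_{1,1}(x)=\tfrac{1}{48}(x^2+4\pi^2).
\]
Expectation with respect to $\Prob$ is denoted by $\E$. The symbols $o(1)$ and $\sim$ refer to $g\to\infty$ with all other parameters fixed.

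\subsection{Mirzakhani's Integration Formula}
Let $\Gamma=(\gamma_1,\dots,\gamma_k)$ be an ordered tuple of disjoint, essential, pairwise non-isotopic simple closed curves on the closed surface of genus $g$. Let $V_g(\Gamma,\bx)$ be the product of the volumes $V_{h,n}(\cdot)$ of the pieces obtained by cutting along $\Gamma$, where both copies of $\gamma_i$ are given length $x_i$.

\begin{theorem}[{\cite[Theorem 7.1]{Mirz07}}]\label{thm:integration}
For every measurable $F:\R_{\geq0}^k\to\R_{\geq0}$,
\[
\E\Big[\sum F\big(\ell(\alpha_1),\dots,\ell(\alpha_k)\big)\Big]
=\frac{C_\Gamma}{V_g}\int_{\R_{\geq0}^k}F(\bx)\,V_g(\Gamma,\bx)\,x_1\cdots x_k\,d\bx,
\]
where the sum runs over the tuples of geodesics $(\alpha_1,\dots,\alpha_k)$ in the mapping class group orbit of $\Gamma$. Here $1/C_\Gamma$ is the index, in the group of mapping classes fixing each $\gamma_i$, of the subgroup that also preserves the orientation of each $\gamma_i$. In particular $C_\Gamma\leq1$.
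\end{theorem}

For the constant, see \cite[Theorem 4.1 and its footnote]{Wright20}. The factor $\frac12$ that appears there for each piece of type $S_{1,1}$ is included in our $V_{1,1}$. We need the exact value of $C_\Gamma$ only in a case with no such piece.

\section{One-holed tori and short geodesics}\label{sec:tori}

\begin{lemma}\label{lem:dual}
Let $T$ be a handle with $\ell(\partial T)=x$, and let $a$ be a simple closed geodesic of length $s$ in its interior. Define $d>0$ by
\begin{equation}\label{eq:seam}
\sinh(d/2)\sinh(s/2)=\cosh(x/4).
\end{equation}
\begin{enumerate}
\item Every other simple closed geodesic in the interior of $T$ has length at least $d$.
\item Some simple closed geodesic $b\subset T$ crosses $a$ exactly once and has length at most $d+s/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting $T$ along $a$ gives a pair of pants with boundary lengths $s,s,x$. Let $\eta$ be the shortest arc between the two copies of $a$. It is simple, and the formula for right-angled hexagons \cite[Theorem 2.4.1]{Buser10} gives
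\[
\cosh(x/2)=\sinh^2(s/2)\cosh\ell(\eta)-\cosh^2(s/2).
\]
Adding $1$ to both sides and comparing with \eqref{eq:seam} shows that $\ell(\eta)=d$.

The simple closed geodesics in the interior of $T$ correspond bijectively to the primitive classes of $H_1(T;\Z)\cong\Z^2$ up to sign. So one that differs from $a$ has nonzero algebraic intersection with $a$, and therefore contains an arc from one copy of $a$ to the other. This proves (1). For (2), close up $\eta$ by the shorter arc of $a$ between its endpoints. The result is a simple closed curve of length at most $d+s/2$ whose intersection number with $a$ is one. Take $b$ to be its geodesic representative.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $T$ and $T'$ be handles of $X$, and let $a,b\subset T'$ be simple closed geodesics that cross exactly once. If neither $a$ nor $b$ crosses $\partial T$, then $T$ and $T'$ are equal or disjoint.
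\end{lemma}

\begin{proof}
The curves $a$ and $b$ are non-separating, so they differ from $\partial T$ and are thus disjoint from it. The boundary of a thin neighborhood of $a\cup b$ then misses $\partial T$, and it is isotopic to $\partial T'$. Hence the geodesics $\partial T$ and $\partial T'$ are equal or disjoint. In the first case $T=T'$. In the second case neither boundary meets the other handle, because the interior of a handle contains no separating simple closed geodesic. Then $T\cap T'$ is open and closed in $X$, so it is empty.
\end{proof}

\begin{lemma}\label{lem:pants}
Let $T$ be a handle of $X$, and let $c$ be a simple closed geodesic that crosses $\partial T$. Then there are simple closed geodesics $\gamma_1,\gamma_2$ with
\[
\ell(\gamma_1)+\ell(\gamma_2)\leq\ell(\partial T)+2\ell(c)
\]
that together with $\partial T$ bound a pair of pants $P$ outside $T$. The complement of $T\cup P$ has type $S_{g-2,2}$, or type $S_{h,1}\sqcup S_{g-1-h,1}$ with $1\leq h\leq g-2$.
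\end{lemma}

\begin{proof}
Let $\eta$ be a component of $c\setminus\operatorname{int}T$. It is a simple geodesic arc whose endpoints divide $\partial T$ into two arcs $\sigma_1,\sigma_2$. A thin neighborhood of $\partial T\cup\eta$ in $X\setminus\operatorname{int}T$ is a topological pair of pants. Its boundary consists of $\partial T$ and two curves homotopic to $\eta\cup\sigma_1$ and $\eta\cup\sigma_2$. Neither curve is null-homotopic, since distinct geodesics of the hyperbolic plane meet at most once. So the rest of $X$ has no disc component, and its Euler characteristic shows that it has one of the listed types. As no piece is a disc or an annulus, replacing the two curves by their geodesic representatives $\gamma_1,\gamma_2$ does not change the topological picture. Finally, $\ell(\gamma_i)\leq\ell(\sigma_i)+\ell(\eta)\leq\ell(\sigma_i)+\ell(c)$.
\end{proof}

\section{Weil-Petersson volumes}\label{sec:volumes}

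We use three standard estimates. Parts (1) and (2) below are Theorem 3.5 and a special case of Corollary 3.7 in \cite{Mirz13}. Part (3) is \cite[Proposition 3.1]{MP19}, in the form proved in \cite[Lemma 2.3 and Proposition 2.5]{AM22}.

\begin{theorem}[Mirzakhani, Mirzakhani-Petri]\label{thm:volumes}\leavevmode
\begin{enumerate}
\item For fixed $n\geq0$, we have $V_{g,n+1}\sim8\pi^2g\,V_{g,n}$ and $V_{g-1,n+2}\sim V_{g,n}$.
\item For fixed $r\geq0$,
\[
\sum_{r<h\leq g/2}V_{h,1}V_{g-h,1}=O\big(V_g/g^{2r+1}\big).
\]
\item For each $n\geq1$ there is a constant $c(n)$ such that for all $h\geq1$ and $\bx\in\R_{\geq0}^n$,
\[
0\leq\prod_{i=1}^n\frac{\sinh(x_i/2)}{x_i/2}-\frac{V_{h,n}(\bx)}{V_{h,n}}\leq c(n)\,\frac{|\bx|\,e^{|\bx|/2}}{h}.
\]
\end{enumerate}
\end{theorem}

Part (1) gives
\begin{equation}\label{eq:ratio}
V_{g-k,k}\sim\frac{V_g}{(8\pi^2g)^k}\quad(k=1,2),\qquad V_{g-1}=O\big(V_g/g^2\big),
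\end{equation}
and the first inequality of Part (3) gives
\begin{equation}\label{eq:exp}
V_{h,n}(\bx)\leq e^{|\bx|/2}\,V_{h,n},\qquad x_1\cdots x_n\,V_{h,n}(\bx)\leq e^{|\bx|/2}\,V_{h,n}.
\end{equation}

\section{Lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}\leavevmode
\begin{enumerate}
\item There is a universal constant $C$ such that for every fixed $t\geq0$,
\[
\limsup_{g\to\infty}\Prob\big(X\text{ has a handle }T\text{ with }\ell(\partial T)\leq L_g-t\big)\leq Ce^{-t/2}.
\]
\item With probability $1-O(1/g)$, every separating simple closed geodesic on $X$ of length at most $2\log g$ bounds a handle.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N_h(L)$ be the number of simple closed geodesics of length at most $L$ that cut $X$ into $S_{h,1}$ and $S_{g-h,1}$. By Theorem \ref{thm:integration},
\[
\E[N_h(L)]\leq\frac1{V_g}\int_0^LV_{h,1}(x)\,V_{g-h,1}(x)\,x\,dx.
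\]
For $h=1$ and $L=L_g-t$ with $g$ large, \eqref{eq:ratio} and \eqref{eq:exp} give
\[
\E[N_1(L)]\leq\frac{V_{g-1,1}}{V_g}\,V_{1,1}(L)\cdot2e^{L/2}
\leq C\,\frac{(\log g)^2\,e^{L/2}}{g}=Ce^{-t/2}.
\]
For $h\geq2$, \eqref{eq:exp} and Theorem \ref{thm:volumes}(2) with $r=1$ give
\[
\sum_{2\leq h\leq g/2}\E[N_h(2\log g)]\leq\frac{g^2}{V_g}\sum_{2\leq h\leq g/2}V_{h,1}V_{g-h,1}=O(1/g).
\]
Both statements follow from Markov's inequality.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
There is a universal constant $c_0>0$ such that for every fixed $t\geq0$,
\[
\limsup_{g\to\infty}\Prob\big(X\text{ has no handle }T\text{ with }\ell(\partial T)\leq L_g+t\big)\leq\frac1{1+c_0e^{t/2}}.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
Assume Theorem \ref{thm:upper} for the moment. Fix $t\geq0$, and take $g$ so large that $t\leq\omega(g)$ and $L_g+t\leq2\log g$. By Proposition \ref{prop:lower} and Theorem \ref{thm:upper}, outside an event of probability at most
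\[
Ce^{-t/2}+\frac1{1+c_0e^{t/2}}+o(1),
\]
the shortest boundary of a handle of $X$ has length in $[L_g-t,L_g+t]$, and every separating simple closed geodesic that bounds no handle is longer than $2\log g$. Such an $X$ satisfies (a) and (b). Let $g\to\infty$ and then $t\to\infty$. \qed

\subsection{A family of disjoint handles}
We now prove Theorem \ref{thm:upper}. Fix $t\geq0$ and put
\[
L=L_g+t,\qquad I=[0.3\log g,\ 0.4\log g].
\]
From here on $g$ is large in terms of $t$. In particular $L\leq2\log g$.

\begin{definition}
A handle $T$ is \emph{admissible} if $\ell(\partial T)\in[L-1,L]$ and $T$ contains a simple closed geodesic $a$ with $\ell(a)\in I$. A handle is \emph{exposed} if its boundary is crossed by a simple closed geodesic of length at most $0.9\log g$.
\end{definition}

\begin{lemma}\label{lem:admissible}
In an admissible handle the geodesic $a$ is unique. Two distinct admissible handles that are not exposed are disjoint.
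\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:dual} to an admissible handle, with $x=(2+o(1))\log g$ and $s\in I$. Equation \eqref{eq:seam} gives $d=x/2-s+O(1)$. Hence
\[
d\geq(0.6-o(1))\log g,\qquad d+s/2\leq(0.85+o(1))\log g.
\]
By the first inequality, no other simple closed geodesic in the handle has length in $I$. By the second, $a$ and $b$ both have length at most $0.9\log g$. So they do not cross the boundary of any handle that is not exposed, and Lemma \ref{lem:disjoint} applies.
\end{proof}

Consider the following functions on $\M_g$:
\begin{itemize}
\item $Y_1$, the number of admissible handles;
\item $Y_2$, the number of ordered pairs of disjoint admissible handles;
\item $Z$, the number of exposed handles with boundary length at most $2\log g$;
\item $N$, the number of admissible handles that are not exposed.
\end{itemize}
Clearly $N\geq Y_1-Z$, and Lemma \ref{lem:admissible} gives
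\[
N^2=N+N(N-1)\leq Y_1+Y_2.
\]
In the next two subsections we show that, for a universal $c_0>0$ and $\lambda=c_0e^{t/2}$,
\begin{gather}
\lim_{g\to\infty}\E[Y_k]=\lambda^k\qquad(k=1,2),\tag{A}\label{A}\\
\lim_{g\to\infty}\E[Z]=0.\tag{B}\label{B}
\end{gather}
The Cauchy-Schwarz inequality then yields, for large $g$,
\[
\Prob(N>0)\geq\frac{\E[N]^2}{\E[N^2]}
\geq\frac{\big(\E[Y_1]-\E[Z]\big)^2}{\E[Y_1]+\E[Y_2]}
\longrightarrow\frac{\lambda^2}{\lambda+\lambda^2}=1-\frac1{1+\lambda}.
\]
If $N>0$, then $X$ has a handle with boundary length at most $L$. So Theorem \ref{thm:upper} follows from \eqref{A} and \eqref{B}.

\subsection{Proof of \eqref{A}}
By the uniqueness in Lemma \ref{lem:admissible}, $Y_k$ is the number of tuples $(\partial T_1,a_1,\dots,\partial T_k,a_k)$, where the $T_i$ are disjoint handles, $a_i$ is a simple closed geodesic in the interior of $T_i$, $\ell(\partial T_i)\in[L-1,L]$ and $\ell(a_i)\in I$. These tuples lie in the orbit of a single $\Gamma$, which cuts the surface into $k$ pairs of pants and one $S_{g-k,k}$.

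A mapping class that fixes each curve of $\Gamma$ preserves each $T_i$, and hence the orientation of $\partial T_i$. The half twist about $\partial T_i$, which acts on $T_i$ as the elliptic involution, reverses $a_i$ and preserves the other oriented curves. Thus $C_\Gamma=2^{-k}$, and Theorem \ref{thm:integration} gives
\[
\E[Y_k]=\Big(\frac12\int_Is\,ds\Big)^k\cdot\frac1{V_g}\int_{[L-1,L]^k}V_{g-k,k}(\bx)\,x_1\cdots x_k\,d\bx.
\]
By Theorem \ref{thm:volumes}(3), the last integrand is $(1+o(1))\,V_{g-k,k}\,e^{|\bx|/2}$ uniformly on $[L-1,L]^k$. With \eqref{eq:ratio} we obtain
\[
\E[Y_k]\sim\Big(\frac{7(\log g)^2}{400}\cdot\frac{2(1-e^{-1/2})\,e^{L/2}}{8\pi^2g}\Big)^k.
\]
Since $e^{L/2}=e^{t/2}g/(\log g)^2$, this is \eqref{A} with $c_0=7(1-e^{-1/2})/(1600\pi^2)$. \qed

\subsection{Proof of \eqref{B}}
Lemma \ref{lem:pants} assigns to each handle $T$ counted by $Z$ a triple $(\partial T,\gamma_1,\gamma_2)$ with
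\[
\ell(\partial T)\leq2\log g,\qquad\ell(\gamma_1)+\ell(\gamma_2)\leq3.8\log g,
\]
and this triple determines $T$. Apply Theorem \ref{thm:integration} to each topological type listed in that lemma. This gives
\[
\E[Z]\leq\frac1{V_g}\int_0^{2\log g}V_{1,1}(x)\,x\,dx
\int_{\substack{y,z\geq0\\ y+z\leq3.8\log g}}W(y,z)\,yz\,dy\,dz,
\]
where
\[
W(y,z)=V_{g-2,2}(y,z)+\sum_{h=1}^{g-2}V_{h,1}(y)\,V_{g-1-h,1}(z).
\]
By \eqref{eq:exp}, we have $W(y,z)\,yz\leq g^{1.9}\,W(0,0)$ on the domain of integration. By Theorem \ref{thm:volumes}(2) with $r=0$ in genus $g-1$, together with \eqref{eq:ratio},
\[
W(0,0)=V_{g-2,2}+O(V_{g-1}/g)=O(V_g/g^2).
\]
The integral in $x$ is $O((\log g)^4)$, and the domain of $(y,z)$ has area $O((\log g)^2)$. Therefore
\[
\E[Z]=O\big((\log g)^6\,g^{-0.1}\big),
\]
which proves \eqref{B}. This completes the proofs of Theorems \ref{thm:upper} and \ref{main}. \qed

\section{A further question}\label{sec:question}

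The proof shows that $\limsup_{g\to\infty}\Prob\big(|\lss(X)-L_g|>t\big)=O(e^{-t/2})$. It uses only two moments of a subfamily of the handles, so it does not identify a limit law. The result of \cite{Huang26} for the non-simple systole suggests the following.

\begin{question}
Does $L_g-\lss(X)$ converge in distribution to a Gumbel law as $g\to\infty$?
\end{question}

\end{document}
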